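\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Super-Rigidity]{A short proof of Margulis' Super-Rigidity Theorem over complete valued fields}
\author{Claude}
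\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader and Furman extended Margulis' Super-Rigidity Theorem to target groups over arbitrary complete valued fields.
We give a short proof of their result, which treats simple groups and products together.
It rests on an elementary fact: weak mixing forces the cross-ratios of line fields with finite dimensional orbits to be constant.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the theorem below using little more than linear algebra.
Throughout, $k$ is a field complete with respect to an absolute value,
$\mathbf{G}$ is a connected, adjoint, $k$-simple algebraic $k$-group, and $G=\mathbf{G}(k)$.
A subset of $G$ is \emph{bounded} if every regular function is bounded on it.

\begin{theorem}[Margulis, Bader--Furman {\cite[Theorem~1.1]{BF}}]\label{thm:margulis}\hfill{}\\
Let $\mathbf{H}$ be a connected semi-simple group over a local field $\ell$, of $\ell$-rank at least two.
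Let $\Gamma$ be a lattice in $H=\mathbf{H}(\ell)$ whose image in $H/\mathbf{N}(\ell)$ is non-discrete
for every proper normal $\ell$-isotropic subgroup $\mathbf{N}\lhd\mathbf{H}$.

Then every homomorphism $\rho:\Gamma\to G$ with Zariski dense and unbounded image
has exactly one extension to a continuous homomorphism $H\to G$.
\end{theorem}

As in \cite{BF}, the algebraic structure of $H$ plays no part in the main argument.
Let $S$ be a locally compact second countable group, $\Gamma<S$ a lattice, and $T_0,\dots,T_n<S$ closed subgroups.
We consider three conditions.
\begin{itemize}
\item[\textbf{(C)}] The groups $T_i$ generate a dense subgroup of $S$, the group $T_0$ is amenable,
and $T_{i+1}$ normalizes $T_i$ for every $i$ modulo $n+1$.
\item[\textbf{(W)}] Each $T_i$ is weakly mixing on $\Gamma\backslash S$.
\item[\textbf{(M)}] In every continuous isometric action of $S$ on a metric space, the points fixed by $T_0$ are fixed by $S$.
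\end{itemize}

\begin{theorem}\label{thm:main}\hfill{}\\
Assume \textup{(C)}, \textup{(W)} and \textup{(M)}.
Then every homomorphism $\rho:\Gamma\to G$ with Zariski dense and unbounded image
has exactly one extension to a continuous homomorphism $S\to G$.
\end{theorem}

This contains the abstract super-rigidity theorem of Bader and Furman,
whose hypotheses are called (A) and (B) in \cite{BF}.

\begin{cor}[{\cite[Theorem~1.3]{BF}}]\label{cor:AB}
Suppose that each continuous isometric action of $S$ either has a fixed point or is topologically proper,
and that \textup{(C)} holds with all $T_i$ non-compact.
Then the conclusion of Theorem~\ref{thm:main} holds for every lattice $\Gamma<S$.
\end{cor}

The proof of Theorem~\ref{thm:main} has three steps.
In \S\ref{sec:amenable} amenability gives a non-constant $\Gamma$-equivariant map $\xi$ from $S/T_0$ to a projective space $\bbP(V)$.
In \S\ref{sec:fields} we consider the set $\calL_T$ of all equivariant maps $S\to\bbP(V)$ whose $T$-orbit is finite dimensional,
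and show that for weakly mixing $T$ the entire set $\calL_T$ is finite dimensional.
Hence
\[
\xi\in\calL_{T_0}\subset\calL_{T_1}\subset\dots\subset\calL_{T_n}\subset\calL_{T_0}.
\]
In \S\ref{sec:main} we conclude that the $S$-orbit of $\xi$ is finite dimensional, and read off the extension of $\rho$.
Theorem~\ref{thm:margulis} is deduced in \S\ref{sec:margulis}, using the classical facts listed in \S\ref{sec:facts}.

\subsection*{Acknowledgments and disclaimers}
For local $k$, Theorem~\ref{thm:margulis} is due to Margulis \cite[Theorem~VII.5.6]{Margulis};
see also Venkataramana \cite{Venky} for positive characteristic.
The only earlier proof for general $k$ that we know of is that of Bader and Furman \cite{BF}.
It uses initial objects in categories of algebraic representations, the local closedness of orbits of algebraic groups,
and the theory of Bader--Duchesne--L\'ecureux \cite{BDL} on orbits and stabilizers of measures on varieties.
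It also needs a second super-rigidity theorem \cite{BF-products} when $H$ has several non-compact factors,
and the finiteness of the abelianization of $\Gamma$ when it has one.
None of this is used here.
What we believe to be new is Lemma~\ref{lem:key} with its application in \S\ref{sec:fields},
and the shortcut through Lemma~\ref{lem:uniform}.

Several ideas are borrowed.
Enlarging finite dimensional spaces of equivariant maps along a chain of subgroups is Margulis' method
\cite[Chapter~VII]{Margulis}; see also \cite[Chapter~16]{Morris}.
Using weak mixing to obtain a canonical object, and carrying it around a cycle of normalizers, is the plan of \cite{BF};
our set $\calL_T$ stands in for their initial object.
Proposition~\ref{prop:boundary} is a form of \cite[Corollary~1.17]{BDL}, and the use of the spaces of norms and seminorms comes from that paper.
Boundary maps, the selection of subspaces of positive mass, and the ergodic approach to Borel density go back to Furstenberg;
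see \cite{Furstenberg,Zimmer}.
Lemma~\ref{lem:metric} and the deduction of Corollary~\ref{cor:AB} repeat short arguments from \cite{BF-products} and \cite{BF}.
No result of \cite{BF,BF-products,BDL} is assumed.

\section{Algebraic and ergodic preliminaries}\label{sec:prelim}

We fix $\rho:\Gamma\to G$ with Zariski dense and unbounded image.
In particular the absolute value of $k$ is non-trivial,
so all norms on a finite dimensional $k$-vector space are equivalent and complete.
We may and do assume that $k$ is separable as a metric space.
Indeed, $\mathbf{G}$, $\rho$ and any two given continuous extensions of $\rho$ are defined over the closure of a countable subfield.
The algebraic closure $\bar k$ carries the extended absolute value.

Representations of $\mathbf{G}$ are finite dimensional and defined over $k$, and $\Gamma$ acts on them through $\rho$.
They have determinant one, as $\mathbf{G}$ is semi-simple.
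Since $\mathbf{G}$ is connected, subgroups of finite index in $\Gamma$ have Zariski dense image. Therefore:
\begin{equation}\label{eq:finite}
\text{if $\Gamma$ permutes finitely many subspaces, then $\mathbf{G}$ preserves each of them.}
\end{equation}

\begin{lemma}\label{lem:isogeny}
A non-trivial representation $\pi$ of $\mathbf{G}$ is injective on $\mathbf{G}(\bar k)$.
Its inverse $\pi(\mathbf{G})(\bar k)\to\mathbf{G}(\bar k)$ is continuous and takes bounded sets to bounded sets.
\end{lemma}

\begin{proof}
The kernel in $\mathbf{G}(\bar k)$ is a product of simple factors.
It is stable under $\Aut(\bar k/k)$, which permutes the factors transitively, so it is trivial.
Thus $\mathbf{G}\to\pi(\mathbf{G})$ is a purely inseparable isogeny.
So for some power $q$ of the characteristic ($q=1$ in characteristic zero),
the $q$-th power of every regular function on $\mathbf{G}$ is a polynomial in the entries of $\pi$.
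The claims follow, since $|a-b|^q=|a^q-b^q|$.
\end{proof}

Let $X=\Gamma\backslash S$, with its invariant probability measure.
Maps defined on $S$ or on its coset spaces are measurable, and are identified when they agree a.e.
The \emph{essential range} of a map to a separable metric space is the support of the image measure class.
The group $S$ acts on such maps $f$ defined on $S$ by $(gf)(s)=f(sg)$, and $g\mapsto gf$ is continuous for convergence in measure
(taken with respect to a probability measure in the Haar class).

A closed subgroup $T<S$ is \emph{weakly mixing} if it has no non-zero finite dimensional invariant subspace in
$L^2_0(X)$, the orthogonal complement of the constants.
Equivalently, $T$ is ergodic on $X^m$ for every $m$; see \cite{GW}.
In this case $\Gamma$ is ergodic on $S/T$.

\begin{proof}[Proof of Corollary~\ref{cor:AB} from Theorem~\ref{thm:main}]
In a proper action, no non-compact closed subgroup preserves a non-empty compact set.
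Applied to the unit sphere of $L^2_0(X)$, on which $S$ has no fixed point, this gives (W).
Applied to the $S$-orbit of a $T_0$-fixed point, it gives (M).
\end{proof}

\begin{lemma}\label{lem:metric}
Assume \textup{(M)}, and let $\Gamma$ act isometrically on a separable metric space $\mathcal{N}$.
Then every $\Gamma$-equivariant map $S/T_0\to\mathcal{N}$ is constant.
\end{lemma}

\begin{proof}
Give the set of $\Gamma$-equivariant maps $S\to\mathcal{N}$ the metric $\int_X\min(1,\dist(f,f'))$.
The action of $S$ on it is continuous and isometric.
The given map is a $T_0$-fixed point, so it is $S$-fixed.
\end{proof}

Let $L^0(S,k)$ be the ring of measurable functions $S\to k$, and let $R=L^0(X,k)$ be the subring of left $\Gamma$-invariant ones.
The next lemma is the source of rigidity in our proof.

\begin{lemma}\label{lem:key}
Let $T<S$ be weakly mixing, let $u\in R$, and let $U\subset L^0(S,k)$ be a finite dimensional $k$-subspace.
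Suppose that for every $t\in T$ there is a non-zero $q\in U$ with $(tu)\,q\in U$.
Then $u$ is constant.
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_m$ be a basis of $U$.
The essential range of $\phi=(\phi_1,\dots,\phi_m):S\to k^m$ contains a basis $v_1,\dots,v_m$ of $k^m$.
Suppose that the essential range of $u$ contains two distinct points $a_1,a_2$.
Then the $2m$ vectors $(v_i,a_jv_i)$ form a basis of $k^{2m}$, and so does every small perturbation of them.

Let $A_i\subset S$ be the set where $\phi$ is $\epsilon$-close to $v_i$,
and $B_j\subset S$ the set where $u$ is $\epsilon$-close to $a_j$.
By ergodicity on $X^{2m}$ there is a single $t\in T$ such that all the sets $\Gamma A_i\cap B_jt^{-1}$ have positive measure.
So do the sets $A_i\cap B_jt^{-1}$, because $B_j$ is $\Gamma$-invariant.
On the latter set the map $(\phi,(tu)\phi)$ is close to $(v_i,a_jv_i)$.
For small $\epsilon$ it follows that the $2m$ functions $\phi_i$, $(tu)\phi_i$ are linearly independent.
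This contradicts the assumption.
\end{proof}

\section{Projective maps from amenable actions}\label{sec:amenable}

In this section we assume (C), (W) and (M), and write $B=S/T_0$.

\begin{prop}\label{prop:boundary}
There is a non-constant $\Gamma$-equivariant map from $B$ to the projective space of some representation of $\mathbf{G}$.
\end{prop}

Fix a non-trivial irreducible representation $W=k^d$ of $\mathbf{G}$, with standard basis $e_1,\dots,e_d$.
For a vector or a matrix, $\|\cdot\|$ denotes the largest absolute value of an entry.
For a seminorm $y$ on $W$ put $|y|=\max_i y(e_i)$, and let $Y$ be the set of seminorms with $|y|=1$.
They are uniformly Lipschitz, so $Y$ is compact and metrizable under pointwise convergence.
The group $\GL(W)$ acts on $Y$ by the homeomorphisms $gy=(y\circ g^{-1})/|y\circ g^{-1}|$.
For a subspace $L\subset W$ let $Y_L=\{y\in Y: y|_L=0\}$.

We need two lemmas. The first makes up for the lack of compactness of $\bbP(W)$.

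\begin{lemma}\label{lem:uniform}
Let $\mu\in\Prob(Y)$ satisfy $\mu(Y_L)=0$ for every line $L$. Then for some $\epsilon>0$
\begin{equation}\label{eq:uniform}
\mu\{y: y(v)\ge\epsilon\|v\|\}\ge 2/3\qquad\text{for all }v\in W.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $v_m$ with $\mu\{y:y(v_m)<1/m\}>1/3$.
By the compactness above, applied to $W^*$, we may pass to a subsequence along which
the seminorms $\lambda\mapsto|\lambda(v_m)|$ converge to a non-zero seminorm $z$ on $W^*$.
Choose a non-zero $v\in W$ annihilated by $\ker z$.

The set of $y$ with $\liminf y(v_m)=0$ has measure at least $1/3$.
Take such a $y$, and let $\lambda\in W^*$ vanish on $\ker y$.
The equivalence of norms on $W/\ker y$ gives $|\lambda|\le Cy$ for some $C$.
Hence $z(\lambda)=0$, and so $\lambda(v)=0$.
This shows that $v\in\ker y$. Thus $\mu(Y_{kv})\ge1/3$, a contradiction.
\end{proof}

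Let $\mathcal{N}$ be the set of norms on $W$, required to be ultrametric if $k$ is non-archimedean.
It carries the $\GL(W)$-invariant metric $\sup_{v\ne0}|\log N(v)-\log N'(v)|$.

\begin{lemma}\label{lem:norms}
The metric space $\mathcal{N}$ is separable.
\end{lemma}

\begin{proof}
If $k$ is archimedean, $N\mapsto\log N$ embeds $\mathcal{N}$ in the space of continuous functions on the compact unit sphere.
Otherwise we use Auerbach's argument.
Given $N$ and $c>1$, choose $v_1,\dots,v_d$ in a fixed countable dense subset of $W$
so that $|\det(v_1,\dots,v_d)|/\prod N(v_i)$ is within a factor $c$ of its supremum.
Replacing $v_i$ by a non-zero $v=\sum a_jv_j$ multiplies this quantity by $|a_i|N(v_i)/N(v)$. Hence
\[
N(v)\le\max_i|a_i|N(v_i)\le c\,N(v).
\]
It remains to approximate the numbers $N(v_i)$ by rationals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
The $\Gamma$-equivariant maps $S\to\Prob(Y)$ form a non-empty weak$^*$ compact convex set,
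in which the amenable group $T_0$ has a fixed point (see \cite[\S4.3]{Zimmer}).
This is a map $b\mapsto\mu_b$ from $B$ to $\Prob(Y)$.
After discarding a null set it is Borel and everywhere equivariant.
For $0\le r\le d$ and $\delta>0$ put
\[
\mathcal{F}_{r,\delta}(b)=\{L\in\Gr_r(W):\mu_b(Y_L)>\delta\}.
\]
The relation $y\in Y_L$ is closed, so $\mu_b(Y_L)$ is a Borel function of $(b,L)$.
Projections of Borel sets are measurable \cite[21.10]{Kechris}.
Thus, by ergodicity, $\mathcal{F}_{r,\delta}(b)$ is either a.e.\ empty or a.e.\ non-empty.
Let $r$ be the largest integer for which it is a.e.\ non-empty for some $\delta$, and fix such a $\delta$.
As $Y_0=Y$ and $Y_W=\emptyset$, we have $0\le r<d$.

\medskip
\emph{Suppose that $r>0$.}
For a.e.\ $b$ and all distinct $L,L'\in\Gr_r(W)$ the set $Y_L\cap Y_{L'}=Y_{L+L'}$ is $\mu_b$-null.
So $\mathcal{F}_{r,\delta}(b)$ is finite.
By the Lusin--Novikov theorem \cite[18.10]{Kechris} its members can be listed measurably,
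and by ergodicity their number $m$ is constant.
The product of their Pl\"ucker vectors defines an equivariant map $B\to\bbP(\Sym^m\bigwedge^rW)$,
which determines $\mathcal{F}_{r,\delta}(b)$ by unique factorization.
This map is not constant, by \eqref{eq:finite} and the irreducibility of $W$.

\medskip
\emph{Suppose that $r=0$.} We show that $\rho(\Gamma)$ is then bounded, contrary to our assumption.
By Lemma~\ref{lem:uniform} there is $\epsilon>0$ such that the set $\Omega$ of those $b$
for which $\mu_b$ satisfies \eqref{eq:uniform} has positive measure.
(Its complement is the projection of a Borel set.)
Let $b$ and $\gamma b$ both lie in $\Omega$.
Apply \eqref{eq:uniform} to $\mu_b$ and the longest column of $\gamma^{-1}$,
and to $\mu_{\gamma b}=\gamma_*\mu_b$ and the longest column of $\gamma$.
We find that each of the inequalities
\[
|y\circ\gamma^{-1}|\ge\epsilon\|\gamma^{-1}\|,
\qquad
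|y\circ\gamma^{-1}|^{-1}=|(\gamma y)\circ\gamma|\ge\epsilon\|\gamma\|
\]
holds with $\mu_b$-probability at least $2/3$.
Some $y$ satisfies both, so $\|\gamma\|\,\|\gamma^{-1}\|\le\epsilon^{-2}$.
A matrix of determinant one has norm at least $1/d$. Therefore
\[
\|\gamma\|\le d\epsilon^{-2}\qquad\text{whenever }\gamma\Omega\cap\Omega\ne\emptyset.
\]
Almost every orbit meets $\Omega$, and so
\[
N_b(v)=\sup\{\|\gamma v\|:\gamma\in\Gamma,\ \gamma b\in\Omega\}
\]
is a norm for a.e.\ $b$.
The map $b\mapsto N_b\in\mathcal{N}$ is equivariant.
It is measurable, since $\mathcal{N}$ is separable and its metric can be computed on a countable dense set of vectors.
By Lemma~\ref{lem:metric} it is constant.
So $\Gamma$ preserves a norm on $W$, and $\rho(\Gamma)$ is bounded by Lemma~\ref{lem:isogeny}.
\end{proof}

\section{$T$-finite line fields on $S$}\label{sec:fields}

In this section $V$ is a representation of $\mathbf{G}$ and $T<S$ is a weakly mixing subgroup.
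Let $F$ be the $R$-module of $\Gamma$-equivariant maps $S\to V$.

\begin{defn}
A \emph{line field} is a $\Gamma$-equivariant map $S\to\bbP(V)$.
Lifting it over a fundamental domain, we can write it as $[f]$, where $f\in F$ is a.e.\ non-zero.
A set of line fields is \emph{finite dimensional} if all its members can be written as $[f]$
with $f$ in one finite dimensional $k$-subspace of $F$.
A line field is \emph{$T$-finite} if its $T$-orbit is finite dimensional.
We denote the set of $T$-finite line fields by $\calL_T$.
\end{defn}

\begin{theorem}\label{thm:flat}
The set $\calL_T$ is finite dimensional.
More precisely, there are $f_1,\dots,f_r\in F$, linearly independent at a.e.\ point,
such that every member of $\calL_T$ has the form $[a_1f_1+\dots+a_rf_r]$ with constants $a_i\in k$.
\end{theorem}

We first show that the projective invariants of $T$-finite line fields are constant.

\begin{lemma}\label{lem:invariants}
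Let $[h_1],\dots,[h_m]\in\calL_T$ and write $h=(h_1,\dots,h_m)$.
Let $P,Q$ be polynomials on $V^m$, homogeneous in each of the $m$ vector variables and of the same multidegree.
If $u\in R$ satisfies $u\,Q(h)=P(h)$, and $Q(h)$ is not a.e.\ zero, then $u$ is constant.
\end{lemma}

\begin{proof}
There is a finite dimensional $k$-subspace $F_0\subset F$ such that for each $t\in T$ we can write
$th_i=c_ih_i'$ with $c_i\in R^\times$ and $h_i'\in F_0$.
Translate the given identity by $t$ and cancel the $c_i$ by homogeneity.
This gives $(tu)\,Q(h')=P(h')$, with $Q(h')\neq0$ in $L^0(S,k)$.
Now apply Lemma~\ref{lem:key} to the span of $P(F_0^m)\cup Q(F_0^m)$, which is finite dimensional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
There is a zero--one law: if $[h_1],\dots,[h_m]\in\calL_T$,
then the set where $h_1(s),\dots,h_m(s)$ are linearly independent is null or conull.
Indeed, if it is not null, some $m\times m$ minor $Q(h)$ is not a.e.\ zero.
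The indicator $u\in R$ of the set satisfies $u\,Q(h)=Q(h)$, so it is constant by Lemma~\ref{lem:invariants}.

Choose a maximal a.e.\ independent family $[f_1],\dots,[f_r]$ in $\calL_T$.
By the zero--one law, for every $[h]\in\calL_T$ we have
\[
h=\sum_i a_i(h)f_i,\qquad a_i(h)\in R^\times\cup\{0\}.
\]
It remains to rescale the $f_i$.
Form a graph on $\{1,\dots,r\}$ by drawing an edge from $i$ to $j$, labelled $a_j(h)/a_i(h)$,
for every such $h$ with $a_i(h),a_j(h)\in R^\times$.
Reversing an edge inverts its label.
The product of the labels along a closed path $i_0,i_1,\dots,i_m=i_0$ is a generalized cross-ratio
\[
u=\prod_{l=1}^m\frac{a_{i_l}(h_l)}{a_{i_{l-1}}(h_l)}\in R^\times .
\]
We claim that it is constant.
Let $\Delta(f_1,\dots,f_r)$ be an $r\times r$ minor which is not a.e.\ zero,
and let $\Delta_i(h)$ be the same minor with $h$ in place of $f_i$.
Then $\Delta_i(h)=a_i(h)\Delta(f_1,\dots,f_r)$, so
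\[
u\prod_l\Delta_{i_{l-1}}(h_l)=\prod_l\Delta_{i_l}(h_l).
\]
Neither product is a.e.\ zero.
Both have degree one in each $h_l$ and, the path being closed, they have the same degree in each $f_i$.
Lemma~\ref{lem:invariants} proves the claim.

Choose a base vertex in each component of the graph,
and let $c_j\in R^\times$ be the product of the labels along some path from the base vertex to $j$.
By the claim, the label of every edge from $i$ to $j$ lies in $k^\times c_j/c_i$.
After replacing each $f_j$ by $c_jf_j$, all labels are therefore constant.
Now every $h$, divided by one of its non-zero coefficients, has constant coefficients.
\end{proof}

\begin{cor}\label{cor:normalizer}
If $T'<S$ normalizes $T$, then $\calL_T$ is $T'$-invariant and $\calL_T\subset\calL_{T'}$.
\end{cor}

\begin{proof}
For $g\in T'$ and $\eta\in\calL_T$, the set $Tg\eta=gT\eta$ is finite dimensional.
So the orbit $T'\eta$ lies in $\calL_T$, which is finite dimensional by Theorem~\ref{thm:flat}.
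\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The extension of $\rho$ will first be found in a projective linear group.
To bring it back to $G$ we use a form of the Borel density theorem, which also follows from Lemma~\ref{lem:key}.
Values in $\bar k$ are allowed in order to deal with inseparability.

\begin{lemma}\label{lem:density}
Assume that $S$ is weakly mixing on $X$.
Let $\mathbf{M}<\GL_m$ be a $k$-subgroup and $\sigma:S\to\GL_m(\bar k)$ a continuous homomorphism with $\sigma(\Gamma)\subset\mathbf{M}(k)$.
Then $\sigma(S)\subset\mathbf{M}(k)$.
\end{lemma}

\begin{proof}
We claim that in a continuous finite dimensional representation of $S$ over $k$, every $\Gamma$-invariant subspace is $S$-invariant.
Taking an exterior power, we may assume that the subspace is a line $kv$.
The functions $s\mapsto\lambda(s^{-1}v)$, with $\lambda$ a linear form, make up a finite dimensional $S$-invariant space $U$ of continuous functions.
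Left translations by $\Gamma$ act on $U$ by scalars.
Fix a non-zero $q\in U$.
Lemma~\ref{lem:key}, applied to the indicator of $\{q\ne0\}$, shows that $q\ne0$ a.e.
Applied to $p/q$ for $p\in U$, it shows that $U=kq$.
So the orbit of $v$ spans a line, as claimed.

Let $O\subset S$ be open and non-empty.
The set of $(\Gamma s,\Gamma s')\in X^2$ with $s's^{-1}\in\Gamma O\Gamma$ is open, non-empty and $S$-invariant, hence conull.
So $\Gamma O\Gamma$ is conull in $S$.
Letting $O$ run over a countable base, we find a dense double coset $\Gamma g\Gamma$.
The entries of $\sigma(g)$ generate a finite extension $k'$ of $k$, which is complete and hence closed in $\bar k$.
Thus $\sigma(S)\subset\GL_m(k')$.
The claim, applied to the $k$-subspace $k^m\subset(k')^m$, gives $\sigma(S)\subset\GL_m(k)$.

Finally, let $S$ act by translation on the polynomials over $k$ in the matrix entries, of degree at most a given bound.
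Those vanishing on $\sigma(\Gamma)$ form a $\Gamma$-invariant subspace.
By the claim it is $S$-invariant, so they vanish on $\sigma(S)$.
\end{proof}

We now prove the theorem.
Proposition~\ref{prop:boundary} gives a representation $V$ and a non-constant $T_0$-invariant line field $\xi:S\to\bbP(V)$.
The span of its essential range is $\mathbf{G}$-invariant, so we may assume that it equals $V$.

\medskip
\emph{Step 1: an endomorphism of $V$ that preserves a.e.\ line $\xi(s)$ is scalar.}
These endomorphisms form an algebra $D$, which preserves every line in the essential range of $\xi$.
As these lines span $V$, the space $V$ is the direct sum of the joint eigenspaces of $D$, and each of the lines lies in one of them.
The group $\Gamma$ normalizes $D$, so by \eqref{eq:finite} it preserves each eigenspace.
By the ergodicity of $\Gamma$ on $S/T_0$, a single eigenspace contains a.e.\ line $\xi(s)$. It is then all of $V$.

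\medskip
\emph{Step 2: the $S$-orbit of $\xi$ is finite dimensional.}
By (C), (W) and Corollary~\ref{cor:normalizer},
\[
\xi\in\calL_{T_0}\subset\calL_{T_1}\subset\dots\subset\calL_{T_n}\subset\calL_{T_0}.
\]
These sets are therefore equal, and invariant under every $T_i$.
So $g\xi\in\calL_{T_0}$ for a dense set of $g\in S$.
Take $f_1,\dots,f_r$ as in Theorem~\ref{thm:flat} for $T_0$,
and let $E(s):k^r\to V$ be the a.e.\ injective linear map with columns $f_i(s)$.
For $w\in\bbP(k^r)$ write $Ew$ for the line field $s\mapsto E(s)w$.
If a sequence $Ew_m$ converges a.e., then evaluation at one generic point shows that $w_m$ converges.
Since convergence in measure implies a.e.\ convergence along a subsequence,
$w\mapsto Ew$ is a homeomorphism onto a closed set of line fields.
This set contains $\calL_{T_0}$, hence the whole orbit $S\xi$.
We obtain a continuous map $w:S\to\bbP(k^r)$ such that for every $g\in S$ and a.e.\ $s\in S$
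\begin{equation}\label{eq:split}
\xi(sg)=E(s)w(g).
\end{equation}

\medskip
\emph{Step 3: extension to $\PGL(V)$.}
By Fubini's theorem there is a conull set $S'\subset S$ such that, for $s\in S'$,
the map $E(s)$ is injective and \eqref{eq:split} holds for a.e.\ $g$.
Then $E(s)$ is also onto, because the essential range of $\xi$ spans $V$.
For $s,s'\in S'$ we get $\xi(s's^{-1}x)=E(s')E(s)^{-1}\xi(x)$ for a.e.\ $x\in S$.
Every $g\in S$ has the form $s's^{-1}$, so there is $\tau(g)\in\PGL(V)$ with
\[
\xi(gx)=\tau(g)\xi(x)\qquad\text{for a.e. }x\in S.
\]
By Step~1 this property determines $\tau(g)$.
Hence $\tau$ is a homomorphism, and on $\Gamma$ it is the given projective action.
For a fixed $s\in S'$ we have $\tau(g)=E(gs)E(s)^{-1}$ for a.e.\ $g$.
So the homomorphism $\tau$ is measurable, and therefore continuous.

\medskip
\emph{Step 4: extension to $G$.}
Embed $\PGL(V)$ in $\GL(\End V)$ by conjugation, and let $\pi$ be the representation of $\mathbf{G}$ on $\End V$.
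Then $\tau|_\Gamma=\pi\circ\rho$.
If $\pi$ were trivial, $\xi$ would be $\Gamma$-invariant on $S/T_0$, hence constant. So $\pi$ is non-trivial.
By Lemma~\ref{lem:density}, $\tau$ takes its values in $\pi(\mathbf{G})$.
By Lemma~\ref{lem:isogeny}, $\hat\rho=\pi^{-1}\circ\tau:S\to\mathbf{G}(\bar k)$ is a continuous homomorphism extending $\rho$.
By Lemma~\ref{lem:density} again, $\hat\rho(S)\subset G$.

If $\hat\rho'$ is another continuous extension, then Lemma~\ref{lem:density},
applied to $(\hat\rho,\hat\rho')$ and the diagonal subgroup of $\mathbf{G}\times\mathbf{G}$, gives $\hat\rho'=\hat\rho$.
\qed

\section{Semi-simple groups over local fields}\label{sec:facts}

We state the classical results needed for Theorem~\ref{thm:margulis}.
Fix a maximal $\ell$-split torus of $\mathbf{H}$.
Let $A$, $Z$ and $U_\alpha$ be the groups of $\ell$-points of this torus, of its centralizer, and of its root groups.
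Let $H^+$ be the group generated by the $U_\alpha$.
Let $\bar{\mathbf{H}}$ be the product of the $\ell$-isotropic simple factors of the adjoint group of $\mathbf{H}$,
and let $p:H\to\bar H=\bar{\mathbf{H}}(\ell)$ be the natural map.

\begin{itemize}
\item[(F1)] \cite[\S I.1.5, \S I.2.3]{Margulis}
The group $H^+$ is closed, normal and cocompact in $H$. We have $H=H^+Z$, and $Z/A$ is compact.
The map $p$ is proper, its kernel centralizes $H^+$, and $p(H^+)=\bar H^+$.
\end{itemize}
In the remaining statements $\mathbf{H}=\bar{\mathbf{H}}$.
Thus $H=\prod H_j$ and $H^+=\prod H_j^+$,
where $H_j=\mathbf{H}_j(\ell_j)$ for an isotropic, adjoint, absolutely simple group $\mathbf{H}_j$ over a finite extension $\ell_j$ of $\ell$.
\begin{itemize}
\item[(F2)] \cite[\S I.1.5, \S I.2.3]{Margulis}
The group $H_j^+$ is perfect, and $H_j/H_j^+$ is abelian of finite exponent.
\item[(F3)] \cite[Theorem~II.6.7]{Margulis}
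If a lattice $\Gamma<H$ has non-discrete projections as in Theorem~\ref{thm:margulis},
then the closure of $\Gamma H_j$ contains $H^+$ for every $j$.
\item[(F4)] (Howe--Moore \cite{HM})
In a unitary representation of $H_j^+$ without non-zero invariant vectors, all matrix coefficients vanish at infinity.
\item[(F5)] (Borel--Tits \cite[Th\'eor\`eme~8.1]{BT}, see \cite[\S I.1.8]{Margulis})
Let $\mathbf{G}'$ be an adjoint, absolutely simple group over a field $k'$.
Every abstract homomorphism $H_j^+\to\mathbf{G}'(k')$ with Zariski dense image
is induced by a field embedding $\ell_j\to k'$ followed by a $k'$-isogeny.
In particular, it extends to an abstract homomorphism $H_j\to\mathbf{G}'(k')$.
\end{itemize}

\section{From Theorem~\ref{thm:main} to Theorem~\ref{thm:margulis}}\label{sec:margulis}

Assume first that $\mathbf{H}=\bar{\mathbf{H}}$.
Let $S$ be the closure of $\Gamma H^+$; then $\Gamma$ is a lattice in $S$.
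For a root $\alpha$ put $A_\alpha=\{a\in A\cap H^+:\alpha(a)=1\}$.
Enumerate the roots as $\alpha_1,\dots,\alpha_m$, and let $T_0,\dots,T_n$ be the sequence
\[
Z\cap S,\quad A_{\alpha_1},\ U_{\alpha_1},\ A_{\alpha_1},\quad\dots,\quad A_{\alpha_m},\ U_{\alpha_m},\ A_{\alpha_m}.
\]

\medskip
\emph{Condition \textup{(C)}.}
Cyclically consecutive terms commute.
By (F1) the terms generate $H^+(Z\cap S)=S$, and $T_0$ is amenable.

\medskip
\emph{Condition \textup{(M)}.}
This is Mautner's argument. Let $x$ be a $T_0$-fixed point and $u\in U_\alpha$.
By (F2) there is $a\in A\cap H^+$ with $|\alpha(a)|<1$.
Then $a^iua^{-i}\to e$ as $i\to\infty$, so $\dist(ux,x)=\dist(a^iua^{-i}x,x)\to0$.
Thus $x$ is fixed by $H^+T_0=S$.

\medskip
\emph{Condition \textup{(W)}.}
Fix $j$, and let $C$ be the closure of $\Gamma H_j^+$.
As $H_j/H_j^+$ is compact, $CH_j$ is closed, so it contains $H^+$ by (F3).
Given $x,y\in H_i^+$ with $i\ne j$, we can thus find $a,b\in H_j$ with $xa,yb\in C$.
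Then $C$ contains $[xa,yb]=[x,y][a,b]$, and $[a,b]\in H_j^+\subset C$ by (F2).
Since $H_i^+$ is perfect, it lies in $C$. Hence $C=S$.
As $H_j^+$ is normal in $S$, it follows that $H_j^+$ is ergodic on $\Gamma\backslash S$.

The rank of $\mathbf{H}$ is at least two, so the kernel of every root contains a non-trivial split torus of some simple factor.
By (F2), every $T_i$ therefore meets some $H_j^+$ in a non-compact subgroup.
By (F4), $T_i$ is weakly mixing.

\medskip
\emph{Passing from $S$ to $H$.}
Theorem~\ref{thm:main} gives a unique continuous extension $\theta:S\to G$ of $\rho$.
Write $G=\mathbf{G}'(k')$, with $\mathbf{G}'$ adjoint and absolutely simple over a finite extension $k'$ of $k$ \cite[\S I.1.7]{Margulis}.
Each group $\theta(H_j^+)$ is normalized by $\rho(\Gamma)$, so it is trivial or Zariski dense in $\mathbf{G}'$.
These groups commute, so at most one of them is non-trivial.
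At least one is, because $S/H^+$ is compact and $\rho(\Gamma)$ is unbounded.
By (F5), $\theta|_{H^+}$ extends to an abstract homomorphism $\hat\rho:H\to G$.
Since $\theta(H^+)$ has trivial centralizer, the graph of $\hat\rho$ is
\begin{equation}\label{eq:graph}
\{(h,g)\in H\times G:\ g\,\theta(x)\,g^{-1}=\theta(hxh^{-1})\text{ for all }x\in H^+\}.
\end{equation}
This set is closed and contains the graph of $\theta$.
So $\hat\rho$ extends $\rho$, and it is continuous by the closed graph theorem for Polish groups.

\medskip
\emph{The general case.}
Now let $\mathbf{H}$ be arbitrary; the group $\bar{\mathbf{H}}$ has the same rank.
By (F1) and (F2) the map $p$ is proper with normal cocompact image, so $p(\Gamma)$ is a lattice in $\bar H$.
Let $\bar{\mathbf{N}}$ be a proper non-trivial subproduct of $\bar{\mathbf{H}}$,
and let $\mathbf{N}\lhd\mathbf{H}$ be the product of the corresponding factors and of all anisotropic factors.
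The map $H/\mathbf{N}(\ell)\to\bar H/\bar{\mathbf{N}}(\ell)$ has finite kernel,
so the image of $p(\Gamma)$ in $\bar H/\bar{\mathbf{N}}(\ell)$ is non-discrete.
The finite group $\rho(\Gamma\cap\ker p)$ is normal in $\mathbf{G}$, hence trivial.
Thus $\rho$ factors through $p(\Gamma)$, and extends continuously to $\bar H$ by the case already treated.
Composing with $p$ proves existence.

For uniqueness, let $\psi:H\to G$ be any continuous extension of $\rho$.
As above, $\psi(H^+)$ is non-trivial and normalized by $\rho(\Gamma)$, so its centralizer is trivial.
Hence the graph of $\psi$ is given by \eqref{eq:graph}, with $\psi$ in place of $\theta$.
This shows that $\psi$ is determined by $\psi|_{H^+}$ and, by (F1), that $\psi$ is trivial on $\ker p$.
So $\psi$ descends to a continuous homomorphism on the closed group $p(H)$, which contains the closure $S$ of $p(\Gamma)\bar H^+$.
The uniqueness in Theorem~\ref{thm:main} determines it on $S$, and therefore determines $\psi|_{H^+}$.
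\qed

\end{document}
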